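\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Embedded ruled associative submanifolds of the Berger space}
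\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topology of the compact associative submanifolds of the Berger space $\SO(5)/\SO(3)$ that are ruled in the sense of Ball and Madnick. A closed connected $3$-manifold occurs if and only if it is an orientable circle bundle over a surface, and in that case it occurs as an embedded submanifold.

More precisely, there is an embedded ruled associative with base $\Sigma$, Euler number $e$ and homology class $c \in \Z_{10}$ if and only if $c \equiv e + \chi(\Sigma)$ modulo $2$. The base need not be orientable, and its conformal structure can be prescribed. As a consequence, every compact connected orientable embedded ruled $3$-fold in the Berger space is isotopic to an associative one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{Berger space} is the quotient
\begin{equation*}
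B = \SO(5)/\SO(3),
\end{equation*}
where $\SO(3)$ acts irreducibly on $\R^5$. It is a $2$-connected $7$-manifold with $H_3(B;\Z) \cong \Z_{10}$, and its invariant metric has positive sectional curvature \cite{Berger}. This metric comes from an invariant $\G_2$-structure $\varphi$ that is \emph{nearly parallel}, $d\varphi = 4 \ast \varphi$, and the metric cone over $B$ has holonomy $\mathrm{Spin}(7)$ \cite{Bry87}.

An oriented $3$-fold $N$ in $B$ is \emph{associative} if $\varphi|_N = \mathrm{vol}_N$. Such a $3$-fold is minimal, and the cone over it is Cayley. The cone has an isolated singularity when $N$ is compact and embedded, so it is of interest to know which $3$-manifolds embed in $B$ as associatives. Associatives in other nearly parallel $\G_2$-manifolds have been constructed by Fox \cite{Fox} and Lotay \cite{Lotay} in the round $7$-sphere, by Kawai \cite{Kawai} in the squashed $7$-sphere, and by Ball and Madnick \cite{BM2} in the squashed $7$-sphere and an Aloff--Wallach space.

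The study of associatives in $B$ was begun by Ball and Madnick \cite{BM}. They singled out a homogeneous family of closed geodesics, the \emph{$\C$-curves}, and called a $3$-fold \emph{ruled} if it is foliated by them. They showed that ruled associatives correspond to pseudo-holomorphic curves in the flag manifold $\SO(5)/\mathrm{T}^2$. From Bryant's superminimal surfaces in $S^4$ \cite{Bry82} they then obtained their main theorem: there are infinitely many topological types of compact, immersed, generically one-to-one ruled associatives in $B$. Their examples are circle bundles over orientable surfaces of every genus. The construction does not prescribe the Euler number, and embeddedness is left as an expectation in the remark that ends \cite[\S3]{BM}.

\subsection{Results and Methods}

We give a complete list of the topological types and homology classes of compact embedded ruled associatives. As we show in \S\ref{sect:Ruled}, a compact connected oriented ruled $3$-fold is a circle bundle over its space of leaves $\Sigma$. We do not require the ruling to be oriented, so $\Sigma$ may be non-orientable. In either case the bundle has an Euler number $e \in \Z$. Our main result is the following.

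\begin{ithm}\label{ithm:Main}
Let $\Sigma$ be a closed connected surface, orientable or not, let $e \in \Z$, and let $c \in H_3(B;\Z) \cong \Z_{10}$. There is a compact embedded ruled associative submanifold of $B$ with leaf space $\Sigma$, Euler number $e$ and homology class $c$ if and only if
\begin{equation}\label{eq:Parity}
c \equiv e + \chi(\Sigma) \pmod 2.
\end{equation}
If \eqref{eq:Parity} holds, then for every conformal structure on $\Sigma$ there is a sequence $N_1, N_2, \ldots$ of such submanifolds for which:
\begin{enumerate}
\item the projections $N_k \to \Sigma$ are horizontally conformal;
\item the volume of $N_k$ tends to infinity;
\item $N_k$ lies in a smooth family of pairwise distinct embedded ruled associatives, whose dimension tends to infinity.
\end{enumerate}
\end{ithm}

Here \emph{horizontally conformal} means that the differential is conformal on the orthogonal complement of each fibre. Forgetting the homology class, we obtain the classification up to diffeomorphism.

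\begin{ithm}\label{ithm:Types}
For a closed connected $3$-manifold $N$, the following are equivalent.
\begin{enumerate}
\item $N$ admits a ruled associative immersion into $B$.
\item $N$ admits a ruled associative embedding into $B$.
\item $N$ is orientable and is a circle bundle over a closed surface.
\end{enumerate}
\end{ithm}

For example, $S^1 \times \Sigma$ embeds in $B$ as an associative for every closed orientable surface $\Sigma$. So do all the lens spaces $L(k,1)$, all the Heisenberg nilmanifolds, and $\RP^3 \# \RP^3$. Each is therefore the link of a Cayley cone with an isolated singularity in the cone over $B$.

Condition \eqref{eq:Parity} turns out to hold for all compact connected oriented embedded ruled $3$-folds, associative or not. Thus the associative equation places no restriction at all on the isotopy class of a ruled $3$-fold.

\begin{ithm}\label{ithm:Isotopy}
Every compact connected orientable embedded ruled $3$-fold in $B$ is smoothly isotopic to an embedded ruled associative.
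\end{ithm}

These results concern ruled associatives only. Other topological types do occur among general associatives, since the Poincar\'e sphere is one of the homogeneous examples in \cite{BM}, and we do not classify them.

\medskip

We now outline the method. The flag manifold is a $\CP^1$-bundle over $\CP^3$. Any holomorphic lift of a Legendrian curve in $\CP^3$ gives a ruled associative, possibly with singularities. The proof of the main theorem of \cite{BM} uses one canonical lift of each curve. We use all of them, so that there are two degrees at our disposal, one for the curve and one for the lift. These control $e$ and $c$. A similar freedom, twisting by a meromorphic function, is used for squashed $3$-Sasakian manifolds in \cite{BM2}.

Non-orientable bases require Legendrian curves that are invariant under the quaternionic structure of $\CP^3$. We obtain these by deforming branched covers of an explicit rational curve of degree seven. The deformation theory of Legendrian curves with a fixed domain has been studied by Chi and Mo \cite{ChiMo} and Chi \cite{Chi}, and Caniato \cite{Caniato} has constructed large families of superminimal surfaces by deforming branched covers of the Bor\r{u}vka curve. What we need in addition is compatibility with the quaternionic structure and independent control at any two points of the curve. Proposition \ref{prop:Surj} provides both. Embeddedness then follows from Sard's theorem.

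In \S\ref{sect:Geom} we set up notation. In \S\ref{sect:Ruled} we prove the topological restrictions and recall the passage from curves to associatives. The construction occupies \S\ref{sect:Embedded}.

\section{Geometry of the Berger space}\label{sect:Geom}

\subsection{The Berger space as a quotient of $\Sp(2)$}

Let $V = \CC^4$, with the Hermitian product $\langle x, y \rangle = \sum x_k \ov{y}_k$, and put
\begin{equation*}
\omega(x,y) = x_1y_4 - x_4y_1 - x_2y_3 + x_3y_2, \qquad
j(y) = (-\ov{y}_4, \ov{y}_3, -\ov{y}_2, \ov{y}_1).
\end{equation*}
Then $j^2 = -1$, $\langle x,y \rangle = \omega(x,jy)$ and $\omega(jx,jy) = \ov{\omega(x,y)}$. The symbol $\perp$ will denote orthogonal complements with respect to $\omega$. The group $\Sp(2)$ consists of the unitary matrices commuting with $j$. Its column functions satisfy $\be_3 = -j\be_2$ and $\be_4 = j\be_1$.

Identify $V$ with the space of binary cubics, using the basis $x^3$, $\sqrt3\,x^2y$, $\sqrt3\,xy^2$, $y^3$. This gives an irreducible subgroup $\SU(2) \subset \Sp(2)$ containing $-1$. Modulo $\pm 1$ it is the irreducible subgroup $\SO(3) \subset \SO(5)$, so
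\begin{equation*}
B = \Sp(2)/\SU(2).
\end{equation*}

\subsection{Structure equations}

The Maurer--Cartan form $\mu_{kl} = \langle d\be_l, \be_k \rangle$ of $\Sp(2)$ is
\begin{equation*}
\mu = \begin{bmatrix}
ia & -\ov\alpha & -\ov\beta & -\ov\gamma \\
\alpha & ib & -\ov\delta & \ov\beta \\
\beta & \delta & -ib & -\ov\alpha \\
\gamma & -\beta & \alpha & -ia
\end{bmatrix},
\end{equation*}
where $a$ and $b$ are real and
\begin{equation}\label{eq:Entries}
\beta = \omega(d\be_1, \be_2), \qquad \gamma = \omega(\be_1, d\be_1), \qquad \delta = \omega(d\be_2, \be_2).
\end{equation}
From $d\mu = -\mu \wedge \mu$ we get
\begin{equation}\label{eq:Curv}
\begin{aligned}
d(ia) &= -\alpha \wedge \ov\alpha - \beta \wedge \ov\beta - \gamma \wedge \ov\gamma, \\
d(ib) &= \alpha \wedge \ov\alpha - \beta \wedge \ov\beta - \delta \wedge \ov\delta.
\end{aligned}
\end{equation}
Put
\begin{equation*}
\theta = \tfrac{3}{10}(a - 3b), \qquad \xi = 2\alpha - \sqrt3\,\delta.
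\end{equation*}
The subalgebra $\mathfrak{su}(2)$ is given by $\theta = \xi = \beta = \gamma = 0$. Its orthogonal complement $\mathfrak m$, which models the tangent space of $B$, is given by $b = -3a$, $\delta = -\sqrt3\,\alpha$, $\beta$ and $\gamma$ being arbitrary.

\subsubsection{The $\G_2$-structure on $B$}

There is only one invariant $3$-form on $\mathfrak m$ up to scale. With the normalisation of \cite[\S2.4]{BM}, for which $d\varphi = 4\ast\varphi$, the metric and the $\G_2$-structure are
\begin{equation*}
g(X_1,X_2) = -\tfrac{9}{20}\operatorname{tr}(X_1X_2), \qquad \varphi(X_1,X_2,X_3) = \tfrac32\, g([X_1,X_2],X_3)
\end{equation*}
for $X_1,X_2,X_3 \in \mathfrak m$. Orthogonal projection onto $\mathfrak m$ gives
\begin{equation}\label{eq:Metric}
g = \theta^2 + \tfrac{9}{50}|\xi|^2 + \tfrac95|\beta|^2 + \tfrac{9}{10}|\gamma|^2.
\end{equation}
The matrix $T = \operatorname{diag}(i/3, -i, i, -i/3)$ is the unit vector of $\mathfrak m$ dual to $\theta$. The operator $\operatorname{ad} T$ acts on $\mathfrak{sp}(2)$ by
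\begin{equation}\label{eq:adT}
(a, b, \alpha,\beta,\gamma,\delta) \mapsto \left(0, 0, -\tfrac{4i}{3}\alpha,\ \tfrac{2i}{3}\beta,\ -\tfrac{2i}{3}\gamma,\ 2i\delta\right).
\end{equation}
On $\mathfrak m$ we have $\xi = 5\alpha$, and \eqref{eq:adT} sends $\xi$ to $-\tfrac{8i}{3}\alpha + 6i\alpha = \tfrac{2i}{3}\xi$. Hence
\begin{equation}\label{eq:Tphi}
T \lrcorner\, \varphi = \tfrac{i}{2}\left( \tfrac{9}{50}\,\xi \wedge \ov\xi + \tfrac95\,\beta \wedge \ov\beta - \tfrac{9}{10}\,\gamma \wedge \ov\gamma \right).
\end{equation}

\subsection{The space of $\C$-curves}\label{ssect:Ccurves}

Let $\mathrm{T}^2 = \{\operatorname{diag}(t_1,t_2,\ov t_2, \ov t_1)\}$ be the diagonal torus of $\Sp(2)$. It meets $\SU(2)$ in the circle $\mathrm{S}^1 = \{t_1 = t_2^3\}$. Put
\begin{equation*}
F = \Sp(2)/\mathrm{T}^2, \qquad \tY = \Sp(2)/\mathrm{S}^1.
\end{equation*}
We have a circle bundle $p \colon \tY \to F$ and an $S^2$-bundle $\pi \colon \tY \to B$.

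\begin{definition}[\cite{BM}]
A \emph{$\C$-curve} is the image under $\pi$ of a fibre of $p$.
\end{definition}

The map $\pi$ is injective on each fibre of $p$. The $\C$-curves are the translates of the geodesic $s \mapsto \exp(sT)\,\SU(2)$, which closes up at length $3\pi/5$.

Through $L = \operatorname{span}(\be_1)$ and $W = \operatorname{span}(\be_1,\be_2)$, we identify $F$ with the complex manifold of flags
\begin{equation*}
F = \{ (L,W) \mid L \subset W = W^\perp \subset V, \ \dim L = 1 \}.
\end{equation*}
Its $(1,0)$-forms are spanned by $\alpha,\beta,\gamma,\delta$. The map $(L,W) \mapsto L$ makes $F$ a bundle over $\CP^3$ with fibre $\mathbb{P}(L^\perp/L)$. We write $L$ and $M = W/L$ also for the tautological line bundles on $F$. They are associated with the characters $t_1$ and $t_2$, and have connection forms $ia$ and $ib$. Thus $\tY$, with its fibres oriented by $\theta$, is the unit circle bundle of $L \otimes M^{-3}$.

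The element of $\SU(2)$ given by $(x,y) \mapsto (y,-x)$ normalises $\mathrm{T}^2$ and $\mathrm{S}^1$. Right multiplication by it sends each $\be_k$ to $j\be_k$. It induces free involutions of $\tY$ and $F$, both denoted by $\tau$. On $F$ we have $\tau(L,W) = (jL,jW)$, which is antiholomorphic. On $\tY$, the map $\tau$ reverses the orientation of the fibres of $p$, and $\pi \circ \tau = \pi$. Put
\begin{equation*}
Y = \tY/\tau, \qquad Z = F/\tau,
\end{equation*}
and keep the names $p$ and $\pi$ for the induced maps. The stabiliser in $\SU(2)$ of the line $\R T \subset \mathfrak m$ is the normaliser of $\mathrm{S}^1$, because this normaliser is a maximal closed subgroup and $\mathfrak m$ is irreducible. So $Y$ is the submanifold of $\mathbb{P}(TB)$ formed by the tangent lines of $\C$-curves, and $Z$ is the space of unoriented $\C$-curves.

\section{Ruled submanifolds}\label{sect:Ruled}

\begin{definition}
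An immersion of a $3$-manifold $N$ into $B$ is \emph{ruled} if $N$ is equipped with a smooth foliation by curves, each of which is mapped into a $\C$-curve.
\end{definition}

\subsection{Surfaces in the flag manifold}

From now on, $\Sigma$ is a closed connected surface, $\chi = \chi(\Sigma)$, and $S \to \Sigma$ is the oriented double cover, with deck transformation $\sigma$. If $\Sigma$ is orientable, then $S$ consists of two oppositely oriented copies of $\Sigma$. The degree of a line bundle on $S$ always means the sum of its degrees on the components.

A circle bundle over $\Sigma$ with oriented total space pulls back to an oriented circle bundle over $S$. Its \emph{Euler number} $e$ is half the Euler number of this pullback. We recall that $e$ is an integer, that it classifies such bundles, and that it reduces modulo $2$ to the second Stiefel--Whitney number of the bundle.

Call a smooth map $u \colon S \to F$ \emph{equivariant} if $u \circ \sigma = \tau \circ u$. For such a map, put
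\begin{equation*}
N_u = (u^*\tY)/(\sigma,\tau),
\end{equation*}
and let $f_u \colon N_u \to B$ be the map induced by $\pi$. Then $N_u$ is a circle bundle over $\Sigma$, and $f_u$ maps each fibre diffeomorphically onto a $\C$-curve. The involution $(\sigma,\tau)$ reverses the orientations of both the base and the fibres, so $N_u$ is oriented. Define the \emph{degrees} of $u$ by
\begin{equation*}
d = -\deg u^*L, \qquad m = -\deg u^*M.
\end{equation*}
Then the Euler number of $N_u$ is
\begin{equation}\label{eq:Euler}
e = \tfrac12(3m - d).
\end{equation}

\begin{prop}\label{prop:Bundle}
Let $f \colon N \to B$ be a ruled immersion of a closed connected oriented $3$-manifold. Then the leaves are the fibres of a circle bundle $N \to \Sigma$ over a closed surface. If $f$ is an embedding, then $(N,f)$ is isomorphic to $(N_u,f_u)$ for some equivariant $u \colon S \to F$.
\end{prop}

\begin{proof}
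The tangent lines of the leaves define a lift $\hat f \colon N \to Y$ of $f$, which is again an immersion. The map $\rho = p \circ \hat f \colon N \to Z$ is constant on the leaves. Since $\ker dp$ is one-dimensional, $\ker d\rho$ is exactly the tangent line of the leaf. So $\rho$ has constant rank two, and the leaves are the components of its fibres. In particular they are circles. A small transversal is mapped injectively by $\rho$, and holonomy preserves $\rho$, so every leaf has trivial holonomy. By Reeb stability, the leaves are the fibres of a circle bundle over a closed surface $\Sigma$.

If $f$ is an embedding, each leaf is mapped diffeomorphically onto its $\C$-curve. Then $N$ is the pullback of $Y \to Z$ by the induced map $\Sigma \to Z$. The orientation of $N$ matches orientations of $T_x\Sigma$ with orientations of the leaf over $x$, and this lifts $\Sigma \to Z$ to the required map $u$.
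\end{proof}

\subsection{Homology classes}

\begin{prop}\label{prop:Homology}
There is an identification $H_3(B;\Z) = \Z_{10}$ such that, for every $\Sigma$ and every equivariant map $u \colon S \to F$, the class $c = (f_u)_*[N_u]$ satisfies
\begin{equation*}
2c \equiv d + 3m \pmod{10}, \qquad c \equiv e + \chi \pmod 2.
\end{equation*}
\end{prop}

\begin{proof}
Put $x_1 = -c_1(L)$ and $x_2 = -c_1(M)$. Then
\begin{equation*}
H^*(F;\Z) = \Z[x_1,x_2]/(x_1^2 + x_2^2,\ x_1^2x_2^2),
\end{equation*}
and the Euler class of $p \colon \tY \to F$ is $\epsilon = 3x_2 - x_1$. Identify $H_2(F)$ with $\Z^2$ by evaluating $(x_1,x_2)$. The group $H^4(F)$ has basis $x_1^2, x_1x_2$, and
\begin{equation*}
\epsilon x_1 = -x_1^2 + 3x_1x_2, \qquad \epsilon x_2 = -3x_1^2 - x_1x_2.
\end{equation*}
So in the Gysin sequence
\begin{equation*}
H_4(F) \xrightarrow{\ \cap\,\epsilon\ } H_2(F) \longrightarrow H_3(\tY) \longrightarrow H_3(F) = 0,
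\end{equation*}
the image of the first map is generated by $(1,3)$ and $(3,-1)$. This subgroup is the kernel of the map $(d,m) \mapsto d + 3m$ onto $\Z_{10}$. Since $H_1(B) = 0$ and $H_3(B)$ is finite, the Gysin sequence of the $S^2$-bundle $\pi$ shows that $\pi_* \colon H_3(\tY) \to H_3(B)$ is an isomorphism. We have now identified $H_3(B)$ with $\Z_{10}$ in such a way that:
\begin{itemize}
\item[$(*)$] for a map of a closed oriented surface to $F$ with degrees $(d,m)$, the pullback of $\tY$ represents the class $d + 3m$ in $B$.
\end{itemize}
The covering $u^*\tY \to N_u$ has degree two, so the first congruence follows.

For the second we use $\Z_2$ coefficients. Let $\eta$ be the non-zero element of $H^3(B;\Z_2) = \operatorname{Hom}(\Z_{10},\Z_2)$. Consider the following classes on $Z$:
\begin{itemize}
\item the integral $\mathsf y \in H^2(Z;\Z_2)$ of $\pi^*\eta$ over the fibres of $Y \to Z$;
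\item the Euler class $\mathsf v \in H^2(Z;\Z_2)$ of $Y \to Z$;
\item the class $\mathsf w \in H^1(Z;\Z_2)$ of the double cover $F \to Z$.
\end{itemize}
Under the map $\Sigma \to Z$ induced by $u$, the class $\mathsf w$ pulls back to $w_1(\Sigma)$. The classes $\mathsf y$, $\mathsf v$, $\mathsf w^2$ therefore evaluate on $\Sigma$ to $c$, $e$, $\chi$ modulo $2$. We must show that $\mathsf y = \mathsf v + \mathsf w^2$.

The map $(L,W) \mapsto L \oplus jL$ makes $Z$ a bundle over $\mathbb{HP}^1 = S^4$. Its fibre is $Q = (S^2 \times S^2)/\pm 1$, where the two spheres are $\mathbb{P}(L \oplus jL)$ and $\mathbb{P}((L \oplus jL)^\perp)$. Restriction to $Q$ is injective on $H^2$, so we may work on $Q$. Since $Q$ is an $S^2$-bundle over $\RP^2$ with a section, $H^2(Q;\Z_2)$ has dimension two.

The Gysin sequence gives $\mathsf y \mathsf v = 0$. Next, $Q$ covers $\RP^2 \times \RP^2$, and its total Stiefel--Whitney class is $(1 + \mathsf w + \mathsf w^2)^2$. Its second Wu class is thus $\mathsf w^2$, and so $(\mathsf v + \mathsf w^2)\mathsf v = 0$ on $Q$. Finally, a fibre of $F \to \CP^3$ is a sphere with degrees $(0,1)$, which we may take to map into $Q$. By $(*)$, each of $\mathsf y$, $\mathsf v$ and $\mathsf v + \mathsf w^2$ evaluates to $1$ on this sphere. Hence $\mathsf y$ and $\mathsf v + \mathsf w^2$ are non-zero elements of the annihilator of the non-zero class $\mathsf v$ in $H^2(Q;\Z_2)$. By Poincar\'e duality this annihilator is one-dimensional, so they are equal.
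\end{proof}

\subsection{Horizontal curves and associatives}

Fix a conformal structure on $\Sigma$. Then $S$ is a Riemann surface and $\sigma$ is antiholomorphic. Given a map $u \colon S \to F$, we pull back $\mu$ to $S$ by a local lift of $u$ to $\Sp(2)$. A change of lift multiplies each of $\alpha,\beta,\gamma,\delta$ by a function of modulus one.

\begin{definition}
A holomorphic map $u \colon S \to F$ is \emph{horizontal} if $\gamma = 0$, that is, if its projection to $\CP^3$ is Legendrian. A point of $S$ is \emph{degenerate} for $u$ if $\beta = 0$ and $2|\alpha| = \sqrt3\,|\delta|$ at that point.
\end{definition}

Horizontal holomorphic maps are the pseudo-holomorphic curves of \cite{BM} with $\zeta_3 = 0$ in the notation used there. The fact that they give associative immersions away from degenerate points is contained in the proof of \cite[Theorem 2]{BM}. We include the short argument, since it also gives the volume.

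\begin{prop}\label{prop:Assoc}
Let $u \colon S \to F$ be an equivariant horizontal holomorphic map without degenerate points. Then $f_u$ is a ruled associative immersion, $N_u \to \Sigma$ is horizontally conformal, and
\begin{equation*}
\operatorname{Vol}(N_u) = \frac{27\pi^2}{500}\,(7d + 3m).
\end{equation*}
\end{prop}

\begin{proof}
In terms of a local lift $\tilde u$, the map $f_u$ is $(x,s) \mapsto \tilde u(x)\exp(sT)\,\SU(2)$, with $s \in \R/\tfrac{3\pi}{5}\Z$. By \eqref{eq:adT}, the map $\tilde u(x)\exp(sT)$ pulls back the forms $\theta,\xi,\beta,\gamma$ to
\begin{equation}\label{eq:Pullback}
ds + \theta, \qquad \xi_s = 2e^{4is/3}\alpha - \sqrt3\,e^{-2is}\delta, \qquad \beta_s = e^{-2is/3}\beta, \qquad 0.
\end{equation}
Here $\alpha,\beta,\delta$ are $(1,0)$-forms on $S$. At a non-degenerate point, $\xi_s$ and $\beta_s$ do not both vanish for any $s$. So $f_u$ is an immersion, and by \eqref{eq:Metric} the projection to $\Sigma$ is horizontally conformal. The vector $\partial_s$ is mapped to $T$, so \eqref{eq:Tphi} gives
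\begin{equation*}
f_u^*\varphi = (ds + \theta) \wedge \tfrac i2\left( \tfrac{9}{50}\,\xi_s \wedge \ov\xi_s + \tfrac95\,\beta_s \wedge \ov\beta_s \right).
\end{equation*}
By \eqref{eq:Metric} this is the induced volume form. The cross terms in $\xi_s \wedge \ov\xi_s$ carry factors $e^{\pm 10is/3}$ and integrate to zero over the fibre. Hence
\begin{equation*}
2\operatorname{Vol}(N_u) = \frac{3\pi}{5} \cdot \frac{9}{50} \int_S \tfrac i2 \left( 4\,\alpha \wedge \ov\alpha + 10\,\beta \wedge \ov\beta + 3\,\delta \wedge \ov\delta \right).
\end{equation*}
On the other hand, \eqref{eq:Curv} gives
\begin{equation*}
\pi d = \int_S \tfrac i2 (\alpha \wedge \ov\alpha + \beta \wedge \ov\beta), \qquad
\pi m = \int_S \tfrac i2 (-\alpha \wedge \ov\alpha + \beta \wedge \ov\beta + \delta \wedge \ov\delta).
\end{equation*}
The formula follows.
\end{proof}

\section{Embedded associative submanifolds}\label{sect:Embedded}

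We keep the conformal structure on $\Sigma$ fixed. The purpose of this section is to prove the following theorem, from which the results of the introduction are deduced in \S\ref{ssect:Proofs}.

\begin{thm}\label{thm:Exist}
Let $n$ and $m$ be integers with
\begin{equation}\label{eq:nm}
n, m > 4 - 2\chi, \qquad n \equiv m \equiv \chi \pmod 2.
\end{equation}
Then there is an equivariant horizontal holomorphic map $u \colon S \to F$ of degrees $(7n,m)$, without degenerate points, such that $f_u$ is an embedding. Its image lies in a smooth family of pairwise distinct embedded ruled associatives of dimension $2(m + \chi - 1)$.
\end{thm}

Note that $n$ and $m$ are positive, since $\chi \leq 2$.

\subsection{Real and quaternionic bundles}\label{ssect:Real}

A \emph{real} structure on a holomorphic vector bundle $E \to S$ is an antiholomorphic, fibrewise antilinear lift of $\sigma$ with square $1$. If the square is $-1$, the structure is \emph{quaternionic}. The trivial bundle with fibre $V$ is quaternionic by means of $j$. The canonical bundle $K_S$ is real, and so is $\cO(D)$ for every $\sigma$-invariant divisor $D$. The tensor product of two quaternionic bundles is real. If $E$ is real, then $H^0(E)$ is the complexification of the space $H^0(E)_\R$ of invariant sections.

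A real or quaternionic line bundle $\Lambda$ has the same degree on each component of $S$, and $\deg K_S = -2\chi$. By Serre duality and Riemann--Roch,
\begin{equation}\label{eq:Vanish}
\deg \Lambda > -2\chi \quad \Longrightarrow \quad H^1(\Lambda) = 0, \quad \dim H^0(\Lambda) = \deg \Lambda + \chi.
\end{equation}

Suppose that $E$ is real and that $D$ is an invariant effective divisor with $H^1(E(-D)) = 0$. Then the restriction map $H^0(E) \to H^0(E|_D)$ is onto, and hence so is the induced map of real parts. We shall use three cases. The real part of $H^0(E|_D)$ is:
\begin{itemize}
\item the fibre $E_x$, if $D = x + \sigma x$;
\item the space of holomorphic $1$-jets of sections at $x$, if $D = 2x + 2\sigma x$;
\item the sum $E_x \oplus E_y$, if $D = x + \sigma x + y + \sigma y$ with $y \neq x, \sigma x$.
\end{itemize}

The next lemma is classical; compare \cite[\S2]{GH}.

\begin{lem}\label{lem:Quat}
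There are quaternionic line bundles on $S$ of every degree congruent to $\chi$ modulo $2$.
\end{lem}

\begin{proof}
Choose a smooth map $\Sigma \to \RP^2$ that pulls back the generator of $H^1(\RP^2;\Z_2)$ to $w_1(\Sigma)$. It lifts to a map $S \to \CP^1$ intertwining $\sigma$ with the antipodal map. The degree of the lift is congruent to $w_1^2[\Sigma] \equiv \chi$ modulo $2$. Pull back $\cO(1)$, with its standard quaternionic structure and invariant connection. The $(0,1)$-part of the connection makes the pullback a quaternionic holomorphic line bundle. Tensoring with powers of $\cO(x + \sigma x)$ changes the degree by any even integer.
\end{proof}

\subsection{A rational curve of degree seven}

Let $\kappa = \sqrt{7/5}$, and define $\nu \colon \CC^2 \to V$ by
\begin{equation*}
\nu(s,t) = (s^7,\ \kappa s^6t,\ \kappa st^6,\ t^7).
\end{equation*}
This is one of the well-known monomial Legendrian curves, which correspond to minimal spheres in $S^4$ with a circle symmetry (see \cite{Ejiri}). We write $L_\nu$ for the line bundle on $\CP^1$ spanned by $\nu$.

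\begin{lem}\label{lem:Septic}
The map $\nu$ has the following properties.
\begin{enumerate}
\item $\nu(-\ov t, \ov s) = j\nu(s,t)$.
\item For $(s,t) \neq 0$, the partial derivatives $\nu_s, \nu_t$ form a basis of a Lagrangian plane containing $\nu$. In particular, $[\nu] \colon \CP^1 \to \CP^3$ is a Legendrian immersion.
\item The rank two bundle $L_\nu^\perp/L_\nu$ on $\CP^1$ is holomorphically trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate. The vectors
\begin{equation*}
\nu_s = (7s^6,\ 6\kappa s^5t,\ \kappa t^6,\ 0), \qquad \nu_t = (0,\ \kappa s^6,\ 6\kappa st^5,\ 7t^6)
\end{equation*}
are independent for $(s,t) \neq 0$. They satisfy $s\nu_s + t\nu_t = 7\nu$ and $\omega(\nu_s,\nu_t) = (49 - 35\kappa^2)s^6t^6 = 0$. This proves (2).

For (3), set $s = 1$ and consider
\begin{equation*}
v_1 = (0,\ \kappa - \kappa^{-1},\ \kappa t^5,\ t^6), \qquad v_2 = (0,\ 0,\ \kappa^{-1},\ t).
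\end{equation*}
Both lie in $L_\nu^\perp$. The differences
\begin{equation*}
v_1 - t^{-1}\nu = (-t^{-1},\ -\kappa^{-1},\ 0,\ 0), \qquad v_2 - t^{-6}\nu = (-t^{-6},\ -\kappa t^{-5},\ \kappa^{-1} - \kappa,\ 0)
\end{equation*}
are regular at $t = \infty$. So $v_1, v_2$ define global holomorphic sections of $L_\nu^\perp/L_\nu$. The form $\omega$ descends to this bundle, and $\omega(v_1,v_2) = -2/7$. Hence the two sections are everywhere independent.
\end{proof}

\subsection{Deformations of branched covers}

Fix $n$ and $m$ satisfying \eqref{eq:nm}. By Lemma \ref{lem:Quat}, we may choose quaternionic line bundles $H$ and $P$ of degrees $n$ and $m$. Put $A = H^7$, which is also quaternionic.

Give $\CC^2$ the quaternionic structure $(s,t) \mapsto (-\ov t,\ov s)$, so that $\CC^2 \otimes H$ is real. By \S\ref{ssect:Real}, its real sections take arbitrary values at each point. Since the real rank is $4$ and $\dim_\R S = 2$, Sard's theorem gives a nowhere vanishing real section $(s,t)$. It defines a holomorphic map $h = [s:t] \colon S \to \CP^1$ of degree $n$, intertwining $\sigma$ with the antipodal map. The ramification divisor $R$ of $h$ is invariant and has degree $2n - 2\chi$. By Lemma \ref{lem:Septic}(1),
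\begin{equation*}
z_0 = \nu(s,t) \in H^0(V \otimes A)_\R.
\end{equation*}

A nowhere vanishing section $z \in H^0(V \otimes A)$ spans a line subbundle $L_z \cong A^{-1}$ of the trivial bundle $V$. The corresponding map to $\CP^3$ is Legendrian if and only if
\begin{equation*}
q(z) = \omega(z,dz) \in H^0(K_S \otimes A^2)
\end{equation*}
vanishes. Here $dz$ is computed in a local trivialisation of $A$, and $q(z)$ is independent of the trivialisation because $\omega(z,z) = 0$. The map $q$ sends real sections to real sections, and $q(z_0) = 0$. Its derivative at $z_0$ is the differential operator
\begin{equation*}
\mathcal D\eta = \omega(\eta,dz_0) + \omega(z_0,d\eta).
\end{equation*}

\begin{prop}\label{prop:Surj}
Let $D = x + \sigma x + y + \sigma y$, where the four points are distinct. Then the map
\begin{equation*}
H^0(V \otimes A) \to H^0(K_S \otimes A^2) \oplus H^0((V \otimes A)|_D), \qquad \eta \mapsto (\mathcal D\eta, \eta|_D)
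\end{equation*}
is surjective. Hence so is the induced map of real parts.
\end{prop}

\begin{proof}
We work with sheaves of complex vector spaces in the classical topology, and we identify bundles with their sheaves of holomorphic sections. Write $L_0 = L_{z_0}$. By Lemma \ref{lem:Septic}(2), $\nu_s(s,t)$ and $\nu_t(s,t)$ span a Lagrangian subbundle $W_0 \supset L_0$ of $V$, with
\begin{equation*}
W_0 \otimes A \cong H \oplus H.
\end{equation*}

We begin with two local formulas. Take a coordinate $\zeta$ centred at any point of $S$, trivialise $A$, and let $r$ be the multiplicity of the point in $R$. Choose a holomorphic $V$-valued function $v$ with $\omega(z_0,v) = 1$. For a holomorphic function $f$,
\begin{equation}\label{eq:Dfv}
\mathcal D(fv) = df + f\,\mathcal Dv.
\end{equation}
If instead $\omega(z_0,\eta) = 0$, then differentiating this equation gives
\begin{equation}\label{eq:Dperp}
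\mathcal D\eta = 2\,\omega(\eta,dz_0).
\end{equation}
Since $[\nu]$ is an immersion, $dz_0 \equiv \zeta^r v'\,d\zeta$ modulo $z_0$, where $(z_0,v')$ is a local frame of $W_0$. So by \eqref{eq:Dperp}, the restriction of $\mathcal D$ to $L_0^\perp \otimes A$ is $\cO$-linear, with kernel $W_0 \otimes A$ and image $K_S \otimes A^2(-R)$.

Let $\mathcal K$ be the sheaf of solutions of $\mathcal D\eta = 0$ that vanish on $D$. We claim that
\begin{equation}\label{eq:SES1}
0 \to \mathcal K \to V \otimes A \to (K_S \otimes A^2) \oplus (V \otimes A)|_D \to 0
\end{equation}
is exact. Only surjectivity on stalks needs proof. Let $\psi$ be a germ of $K_S \otimes A^2$, and let $\eta_1$ be a germ with a prescribed value at the centre. By \eqref{eq:Dfv}, the equation $\mathcal D(\eta_1 + fv) = \psi$ is a non-singular linear ordinary differential equation for $f$. It has a solution with $f(0) = 0$, which proves the claim.

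It now suffices to prove that $H^1(\mathcal K) = 0$. Let $\mathcal I \subset A^2$ be the image of $\mathcal K$ under $\eta \mapsto \omega(z_0,\eta)$. We have an exact sequence
\begin{equation}\label{eq:SES2}
0 \to W_0 \otimes A(-D) \to \mathcal K \to \mathcal I \to 0.
\end{equation}
The first sheaf is $H(-D) \oplus H(-D)$. It has no first cohomology, by \eqref{eq:Vanish} and the inequality $n - 4 > -2\chi$.

Next we show that $\mathcal I$ contains $A^2(-2R-2D)$. In the local setting above, let $k \in \{0,1\}$ be the multiplicity of the centre in $D$, and suppose that $f$ vanishes to order at least $2(r+k)$. By \eqref{eq:Dfv}, $\mathcal D(fv)$ vanishes to order at least $r + k$. So there is a germ $\eta'$ of $L_0^\perp \otimes A$, vanishing to order at least $k$, with $\mathcal D\eta' = -\mathcal D(fv)$. Then $fv + \eta'$ lies in $\mathcal K$ and is mapped to $f$, as required.

The quotient $\mathcal I/A^2(-2R-2D)$ is supported on a finite set, so it has no first cohomology. Moreover,
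\begin{equation*}
\deg A^2(-2R-2D) = 10n + 4\chi - 8 > -2\chi,
\end{equation*}
because $10n > 3n > 12 - 6\chi$. Thus $H^1(\mathcal I) = 0$ by \eqref{eq:Vanish}, and $H^1(\mathcal K) = 0$ by \eqref{eq:SES2}. The proposition follows from \eqref{eq:SES1}.
\end{proof}

By Proposition \ref{prop:Surj} and the implicit function theorem, the real solutions of $q(z) = 0$ near $z_0$ form a smooth manifold $\mathcal Z$, whose tangent space at $z_0$ is the real kernel of $\mathcal D$. We take $\mathcal Z$ small enough that its elements vanish nowhere.

For $z \in \mathcal Z$, the rank two bundle $E_z = L_z^\perp/L_z$ is quaternionic, so $E_z \otimes P$ is real. By Lemma \ref{lem:Septic}(3), $E_{z_0} \otimes P$ is holomorphically isomorphic to $P \oplus P$. Since $m - 4 > -2\chi$, we get
\begin{equation}\label{eq:EP}
H^1(E_{z_0} \otimes P(-D)) = 0 \quad \text{for every invariant divisor $D$ of degree at most $4$}.
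\end{equation}
Take $D = 0$. In a smooth family of holomorphic bundles on a compact curve, the vanishing of $H^1$ is an open condition, and where it holds the spaces $H^0$ form a smooth vector bundle \cite[Chapter 7]{Kodaira}. So, after shrinking $\mathcal Z$, the spaces $H^0(E_z \otimes P)_\R$ form a smooth vector bundle over $\mathcal Z$ of real rank $2(m + \chi)$. Let $\cM$ be the open subset of its total space formed by the pairs $(z,w)$ for which $w$ vanishes nowhere.

For $(z,w) \in \cM$, the section $w$ spans a line subbundle of $E_z$ isomorphic to $P^{-1}$. Its preimage $W \subset L_z^\perp$ is a Lagrangian subbundle of $V$. We obtain a map
\begin{equation*}
u_{z,w} = (L_z,W) \colon S \to F
\end{equation*}
that depends smoothly on $(z,w)$. It is holomorphic and horizontal, with degrees $(7n,m)$. It is equivariant because $z$ and $w$ are real.

Trivialise $A$ and $P$ locally, and let $\tilde w$ be a holomorphic lift of $w$ to $L_z^\perp$. A local lift of $u_{z,w}$ to $\Sp(2)$ is given by $\be_1 = z/|z|$ and $\be_2 = (\tilde w - \lambda z)/\varrho$, where $\lambda$ and $\varrho > 0$ come from the Gram--Schmidt process. By \eqref{eq:Entries},
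\begin{equation}\label{eq:betadelta}
\beta = \frac{\omega(dz,\tilde w)}{\varrho\,|z|}, \qquad
\delta = \frac{\omega(d\tilde w - \lambda\,dz,\ \tilde w - \lambda z)}{\varrho^2}.
\end{equation}

\subsection{Embeddedness}

We first choose $w$ so as to obtain an immersion, and then perturb both $z$ and $w$ to remove double points.

\begin{lem}\label{lem:Immersion}
There is a section $w_0$ such that $(z_0,w_0) \in \cM$, the map $u_0 = u_{z_0,w_0}$ has no degenerate points, and $\beta$ does not vanish identically.
\end{lem}

\begin{proof}
Let $\mathcal J \to S$ be the bundle of holomorphic $1$-jets of sections of $E_{z_0} \otimes P$. By \eqref{eq:EP}, the map
\begin{equation*}
H^0(E_{z_0} \otimes P)_\R \times S \to \mathcal J, \qquad (w,x) \mapsto \text{the $1$-jet of $w$ at $x$},
\end{equation*}
is a submersion. Sard's theorem then shows that almost every $w$ avoids any given submanifold of $\mathcal J$ of real codimension at least three. We show that the jets to be avoided form three such submanifolds.

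The jets with $w(x) = 0$ have codimension four. Now fix a value $w(x) \neq 0$. This determines $\alpha$ and $\beta$ at $x$. By \eqref{eq:betadelta}, changing the derivative of $w$ at $x$ by $\varepsilon$ changes $\delta$ by $\varrho^{-2}\omega(\varepsilon,w(x))$. As $\omega$ is non-degenerate on $E_{z_0}$, the value of $\delta$ is a surjective affine function of the derivative.

Suppose that $x \notin R$. The equation $\beta = 0$ says that $w(x)$ lies in the line $(W_0/L_0) \otimes P$, a condition of codimension two. When it holds, $\alpha \neq 0$, because $[z_0]$ is an immersion at $x$ and $\beta = \gamma = 0$. So $2|\alpha| = \sqrt3\,|\delta|$ cuts out a smooth hypersurface among these jets. The degenerate jets over $S \setminus R$ thus form a submanifold of codimension three.

If $x \in R$, then $\alpha = \beta = 0$, and degeneracy means $\delta = 0$. Since $R$ is finite, these jets form a submanifold of codimension four.

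Finally, at a fixed point $x \notin R$ we have $\beta \neq 0$ for almost every $w$.
\end{proof}

\begin{prop}\label{prop:Embed}
For almost every $(z,w)$ in some neighbourhood of $(z_0,w_0)$ in $\cM$, the map $u = u_{z,w}$ has no degenerate points and $f_u$ is an embedding.
\end{prop}

\begin{proof}
We shall repeatedly replace $\cM$ by a smaller neighbourhood of $(z_0,w_0)$. Since $S$ is compact, we may assume that no $u_{z,w}$ has a degenerate point. By Proposition \ref{prop:Assoc}, each $f_u$ is then an immersion. The manifolds $N_u$ are the fibres of a smooth bundle $\mathcal N \to \cM$, and the maps $f_u$ combine to an immersion $\Psi \colon \mathcal N \to \cM \times B$. Fix a Riemannian metric on $\Sigma$.

We first treat nearby leaves. We claim that there is an $\varepsilon > 0$ such that, after shrinking $\cM$, no $f_u$ identifies two distinct points whose projections to $\Sigma$ are at distance at most $\varepsilon$. Otherwise there would be parameters tending to $(z_0,w_0)$, and pairs of distinct points identified by the corresponding maps, with the distance between their projections tending to zero. A subsequence of these pairs converges to a pair of points on one leaf of $N_{u_0}$ with the same image in $B$. Since $f_{u_0}$ is injective on each leaf, the two limit points coincide. This contradicts the local injectivity of $\Psi$.

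Now let $U \subset S \times S$ be the open set of pairs whose projections to $\Sigma$ are at distance greater than $\varepsilon$. For $(x,y)$ in the closure $\ov U$, the points $x, \sigma x, y, \sigma y$ are distinct. We claim that the evaluation map
\begin{equation}\label{eq:Eval}
\cM \to F \times F, \qquad (z,w) \mapsto (u_{z,w}(x), u_{z,w}(y))
\end{equation}
is a submersion at $(z_0,w_0)$. By Proposition \ref{prop:Surj}, the elements of $T_{z_0}\mathcal Z$ take arbitrary values at $x$ and $y$. So the composition of \eqref{eq:Eval} with the projection to $\CP^3 \times \CP^3$ is a submersion at $(z_0,w_0)$. By \eqref{eq:EP}, the variations of $w$ with $z$ fixed also take arbitrary values at $x$ and $y$. They therefore give all the directions tangent to the fibre of this projection, and the claim follows.

Since $\ov U$ is compact, after shrinking $\cM$ the total evaluation map
\begin{equation*}
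\Phi \colon \cM \times U \to F \times F
\end{equation*}
is a submersion. Two points of $F$ define intersecting $\C$-curves if and only if the pair lies in the image of
\begin{equation*}
p \times p \colon \tY \times_B \tY \to F \times F.
\end{equation*}
The domain of this map has dimension $7 + 2 + 2 = 11$, and the target has dimension $16$. Its fibre product with the submersion $\Phi$ is a manifold of dimension
\begin{equation*}
\dim \cM + 4 + 11 - 16 = \dim \cM - 1.
\end{equation*}
The image of this manifold in $\cM$ has measure zero. For $(z,w)$ outside it, the $\C$-curves $u(x)$ and $u(y)$ are disjoint for all $(x,y) \in U$. Together with the first claim, this shows that $f_u$ is injective. As $N_u$ is compact, $f_u$ is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Exist}]
Choose $(z,w)$ as in Proposition \ref{prop:Embed}, so close to $(z_0,w_0)$ that $\beta$ does not vanish identically, and put $u = u_{z,w}$. Only the statement about families remains to be proved.

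By \eqref{eq:betadelta} and equivariance, the zeros of $\beta$ are isolated. Keep $z$ fixed and vary $w$ in a direction $\dot w \in H^0(E_z \otimes P)_\R$. Embeddedness and the absence of degenerate points are open conditions, so this gives a family of embedded ruled associatives. On the resulting variation of $u$, the forms $\alpha,\beta,\gamma$ vanish and $\delta$ takes the value $\varrho^{-2}\omega(\dot w,w)$.

Compare this with \eqref{eq:Pullback}. Over a point of $S$ where $\beta \neq 0$, the variation field of $f_u$ is tangent to $f_u(N_u)$ only if $\omega(\dot w,w) = 0$ there. So its normal component vanishes identically only if $\dot w$ is a holomorphic, hence locally constant, multiple of $w$. The real sections of this kind form a space of real dimension at most two. We can therefore choose a subspace of $H^0(E_z \otimes P)_\R$ of dimension $2(m + \chi) - 2$ on which the normal variation is injective. Small elements of this subspace give pairwise distinct normal graphs over $f_u(N_u)$.
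\end{proof}

\subsection{Proofs of the main theorems}\label{ssect:Proofs}

\begin{proof}[Proof of Theorem \ref{ithm:Main}]
Condition \eqref{eq:Parity} is necessary by Propositions \ref{prop:Bundle} and \ref{prop:Homology}.

Conversely, suppose that it holds, and fix a conformal structure on $\Sigma$. Regard $c$ as an integer modulo $10$, using Proposition \ref{prop:Homology}. The congruences
\begin{equation*}
n \equiv \chi \pmod 2, \qquad n \equiv e \pmod 3, \qquad 2n \equiv c - e \pmod 5
\end{equation*}
determine a residue class modulo $30$. For $n$ in this class, $m = (7n + 2e)/3$ is an integer with the same parity as $n$. If $n$ is large, then \eqref{eq:nm} holds. Theorem \ref{thm:Exist} and Proposition \ref{prop:Assoc} give an embedded ruled associative $N_u$, whose projection to $\Sigma$ is horizontally conformal.

By \eqref{eq:Euler}, its Euler number is $(3m - 7n)/2 = e$. By Proposition \ref{prop:Homology}, its homology class $c'$ satisfies $c' \equiv e + \chi \equiv c$ modulo $2$, and
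\begin{equation*}
2c' \equiv 7n + 3m = 14n + 2e \equiv 2c \pmod 5.
\end{equation*}
So $c' = c$. Finally,
\begin{equation*}
\operatorname{Vol}(N_u) = \frac{27\pi^2}{250}\,(28n + e),
\end{equation*}
and $N_u$ lies in a family of dimension $2(m + \chi - 1)$. Both numbers tend to infinity with $n$.
\end{proof}

\begin{remark}
The last proof explains the choice of the degree seven. Invariance under $j$ as in Lemma \ref{lem:Septic}(1) forces the degree of the rational curve to be odd. With a curve of degree three, such as the twistor lift of the Veronese surface, $e$ would always be divisible by $3$. With a curve of degree five, we would always have $c \equiv e$ modulo $5$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ithm:Types}]
Clearly (2) implies (1). An associative is oriented, so (1) implies (3) by Proposition \ref{prop:Bundle}. If (3) holds, orient $N$, and let $\Sigma$ and $e$ be its base and Euler number. Theorem \ref{ithm:Main}, applied with any $c$ satisfying \eqref{eq:Parity}, gives (2).
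\end{proof}

\begin{proof}[Proof of Theorem \ref{ithm:Isotopy}]
Orient the given $3$-fold $N$. By Propositions \ref{prop:Bundle} and \ref{prop:Homology}, it is a circle bundle whose base, Euler number and homology class satisfy \eqref{eq:Parity}. Theorem \ref{ithm:Main} gives an embedded ruled associative $N'$ with the same three invariants. There is then an orientation-preserving diffeomorphism $N \to N'$, and we obtain two embeddings of $N$ in $B$ with the same homology class.

Since $B$ is $2$-connected, the Hopf--Whitney theorem says that maps $N \to B$ are classified up to homotopy by $H^3(N;\pi_3(B)) \cong H_3(B;\Z)$, that is, by the image of the fundamental class. So the two embeddings are homotopic. By a theorem of Haefliger \cite{Haefliger}, homotopic smooth embeddings of a closed connected $k$-manifold in a simply connected manifold of dimension $2k+1$ are smoothly isotopic if $k \geq 2$. The case $k = 3$ completes the proof.
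\end{proof}

\end{document}
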